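# Proper contact representations by cubes and squares

Claude

*Autonomous unpublished manuscript*

**Abstract.** We settle three problems about contact representations in which all contacts are face to face. Every planar graph has such a representation by axis-parallel cubes. Every triangle-free planar graph has one by axis-parallel squares, and even by rectangles with arbitrarily prescribed aspect ratios. Deciding whether a planar graph has one by axis-parallel squares is NP-complete.

## 1. Introduction

Graphs are finite and simple, and boxes are closed and axis-parallel. A *proper contact representation* of a graph in $\mathbb R^d$ assigns a full-dimensional box to each vertex. Boxes of non-adjacent vertices must be disjoint, and boxes of adjacent vertices must have a $(d-1)$-dimensional intersection. Packing theorems give representations by squares and cubes, but some contacts may degenerate and some squares may shrink to points. We study when these degeneracies can be avoided.

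**Previous work on cubes.** Thomassen [13] proved that every planar graph has a proper contact representation by boxes in $\mathbb R^3$. Felsner and Francis [6] obtained cubes, but with possibly improper contacts. Bremner et al. [2] asked whether cubes and proper contacts can always be had together, and proved this for partial planar 3-trees and some grids. Alam, Kaufmann and Kobourov [1] proved it for nested maximal outerplanar graphs. Chaplick, Kobourov and Ueckerdt [4] obtained proper contacts for all planar graphs using boxes with a square base, and called the question for cubes "tantalizingly open".

**Theorem 1.** *Every planar graph has a proper contact representation by cubes in $\mathbb R^3$.*

**Previous work on squares.** Schramm [12] constructed possibly degenerate square tilings with prescribed contacts. Da Lozzo, Devanny, Eppstein and Johnson [5] observed that a proper representation of a graph with at least four vertices requires an embedding with no separating triangle and a non-triangular outer face. They proved this sufficient for partial 2-trees and triconnected cycle-trees. They also showed that it is not sufficient in general, and left the general characterization open.

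Klawitter, Nöllenburg and Ueckerdt [10] represented all triangle-free planar graphs by rectangles of unrestricted shape. Nathenson [11] obtained squares for a recursively defined family of quadrangulations. He asked whether squares suffice for all triangle-free plane graphs, and whether aspect ratios can be prescribed. We answer both questions.

**Theorem 2.** *Let $G$ be a triangle-free plane graph and let $\alpha:V(G)\to(0,\infty)$. Then $G$ has a proper contact representation by rectangles, respecting its embedding, in which the rectangle of each vertex $v$ has width-to-height ratio $\alpha(v)$. In particular, $G$ has a proper contact representation by squares.*

For the general characterization problem we prove the following.

**Theorem 3.** *It is NP-complete to decide whether a graph has a proper contact representation by squares. This holds even for planar graphs that have a proper contact representation by rectangles.*

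So, unless NP = coNP, no characterization by efficiently verifiable obstructions, like those in [5], extends to all planar graphs.

The three proofs are independent. Apart from standard facts, they use two published packing theorems, stated below as Theorems A and B.

## 2. Cubes

We follow Felsner and Francis [6] in lifting homothetic triangles to cubes and in recursing into separating triangles. The new ingredient is an explicit deformation, driven by the map $z\mapsto z-\varepsilon z^2/2$, that makes all contacts proper at once.

### 2.1 Reduction to 4-connected triangulations

Let $O=(-\infty,0]^3$, and let $T$ be a plane triangulation with outer vertices $X,Y,Z$. Assign to the outer vertices the *walls*
$$Q_X=O\cap\{x=0\},\qquad Q_Y=O\cap\{y=0\},\qquad Q_Z=O\cap\{z=0\}.$$
A *corner representation* of $T$ assigns a cube $Q_v\subset O$ to each inner vertex. For any two vertices $u,v$ that are not both outer, $Q_u\cap Q_v$ must be two-dimensional if $uv$ is an edge, and empty otherwise.

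A *niche* of an inner face $f$ is an axis-parallel octant $K$, with apex $q$, such that:

- **(N1)** Near $q$, the octant $K$ lies in $O$, and its three walls lie in the three sets $Q_v$ with $v\in f$, one in each. The plane of each wall weakly separates $K$ from the corresponding set.
- **(N2)** No set $Q_v$ with $v\notin f$ contains $q$.

**Proposition 4.** *Every 4-connected plane triangulation has a corner representation in which every inner face has a niche.*

*Proof of Theorem 1 from Proposition 4.* The conclusion of the proposition also holds for $K_4$. Use the cube $[-1,0]^3$ and the niches $q+O$ with $q=(-1,0,0)$, $(0,-1,0)$, $(0,0,-1)$.

We show by induction that every plane triangulation $T$ has a corner representation. Assume that $T$ has an inner vertex. Repeatedly delete the interior of a separating triangle until none remains. The result $T_0$ is $K_4$ or is 4-connected, so it has a corner representation with niches. By (N2), their apexes are distinct.

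For each inner face $f$ of $T_0$, the part of $T$ on and inside $f$ has a corner representation by induction. Map $O$ isometrically onto the niche of $f$, matching the walls, and shrink the cubes towards the apex. Once they are small enough, (N1) gives exactly the required contacts with the vertices of $f$. By (N2), they meet no other set of $T_0$, and they miss the cubes placed in other niches.

Finally, every planar graph is an induced subgraph, on inner vertices only, of some plane triangulation. ∎

In the rest of this section $T$ is 4-connected.

### 2.2 Homothetic triangles

Let $\Pi$ be the plane $x+y+z=-1$, and let $\Delta=\Pi\cap O$. A *base point* $(a,b,c)$ with *size* $s=-1-a-b-c>0$ defines the triangle
$$t=\{(x,y,z)\in\Pi:\ x\ge a,\ y\ge b,\ z\ge c\}.$$
Its *$x$-side* is $t\cap\{x=a\}$ and its *$x$-corner* is $(a+s,b,c)$. The other sides and corners are named likewise.

The next theorem is due to Gonçalves, Lévêque and Pinlou [8], who derive it from Schramm's convex packing theorem. See also [9], where it is used with a prescribed outer face, as here.

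**Theorem A.** *The inner vertices of $T$ can be assigned triangles $t_v\subset\Delta$ of the above form, with disjoint interiors, so that two triangles meet exactly when their vertices are adjacent. Moreover, $t_v$ meets the side $x=0$, $y=0$ or $z=0$ of $\Delta$ exactly when $v$ is adjacent to $X$, $Y$ or $Z$, respectively.*

Write $(a_v,b_v,c_v)$ and $s_v$ for the base point and size of $t_v$. Give $X,Y,Z$ the base points $(0,-1,-1)$, $(-1,0,-1)$, $(-1,-1,0)$. Their triangles lie outside $\Delta$, along its three sides.

A *triple point* $(u,v,w)$ is a point that is simultaneously the $x$-corner of $t_u$, the $y$-corner of $t_v$ and the $z$-corner of $t_w$, where $u,v,w$ are inner vertices. A corner of an inner triangle is *regular* if it lies in the relative interior of the side with the same name of another triangle.

**Lemma 5.** *Every corner of an inner triangle is regular or is a triple point. Every inner edge of $T$ is realized at such a corner.*

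*Proof.* The intersection of two triangles is $\{p\in\Pi:p\ge m\}$, where $m$ is the coordinatewise maximum of their base points. If they touch, then $m\in\Pi$ and the intersection is $\{m\}$. One of the base points agrees with $m$ in two coordinates, so $m$ is a corner of that triangle.

At a point $p\in\Pi$, call $\{y\ge p_y,\ z\ge p_z\}$ the $x$-sector, and define the $y$- and $z$-sectors likewise. A triangle with $x$-corner $p$ locally occupies the $x$-sector. A triangle with $p$ inside its $x$-side occupies both of the other two sectors. So a corner can lie inside a side only if their names agree. Also, at most three triangles share a point, and if three do, it is the $x$-, $y$- and $z$-corner of one each. By the same reasoning, an inner triangle contains no corner of $\Delta$ and can touch $t_X$ only with its $x$-corner. The same holds for $Y$ and $Z$. Hence a point shared by three triangles is a triple point.

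If $T$ has $n$ inner vertices, it has $3n$ inner edges, and the inner triangles have $3n$ corners in total. A triple point accounts for three of these edges and three corners. Every other contact point of an inner triangle accounts for one edge and at least one corner. Therefore all corners are used, and each contact of the second kind uses exactly one corner. ∎

### 2.3 The key inequality

Each inner vertex gets an *$x$-parent* and a *$y$-parent*, as in the Schnyder wood of a triangle contact system [7]. If the $x$-corner of $t_u$ is regular, the $x$-parent of $u$ is the vertex whose side contains that corner. The $y$-parent is defined likewise. At a triple point $(u,v,w)$ we declare:

> $v$ is the $x$-parent of $u$, and $u$ is the $y$-parent of $v$.

In all cases, the $x$-corner of $t_u$ lies on the $x$-side of its $x$-parent $r$, so $a_u+s_u=a_r$. Following $x$-parents from a vertex $v$ therefore gives a path ending at $X$, the *$x$-path* of $v$. Similarly, its *$y$-path* ends at $Y$.

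For an inner vertex $r$ put
$$\mu_r=\int_{c_r}^{c_r+s_r}z\,dz .$$
Let $M_x(v)$ be the sum of $\mu_r$ over the inner vertices of the $x$-path of $v$, including $v$ itself. Define $M_y(v)$ in the same way.

**Lemma 6.** *At every triple point $(u,v,w)$ we have $M_x(v)>M_x(w)$ and $M_y(u)>M_y(w)$.*

*Proof.* Exchanging $x$ and $y$ exchanges the two claims, so we prove the first. For $\xi\in[a_r,a_r+s_r]$, the $z$-coordinates of the slice $t_r\cap\{x=\xi\}$ form the interval
$$J_r(\xi)=[\,c_r,\ c_r+s_r-(\xi-a_r)\,].$$
Consequently
$$\mu_r=\int_{a_r}^{a_r+s_r}\max J_r(\xi)\,d\xi. \tag{1}$$

Let $(x_0,y_0,z_0)$ be the triple point, so that $a_v=a_w=x_0$. The $x$-ranges of the inner triangles on the $x$-path of $v$ partition $[x_0,0]$, and the same holds for $w$. Take the common refinement of these partitions. Over each of its intervals there is one triangle $t_r$ from the path of $v$ and one triangle $t_{r'}$ from the path of $w$. Either $r=r'$, or one of the triangles lies above the other throughout the interval.

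Over the first interval $t_v$ lies above $t_w$, because $J_v(x_0)=[z_0,z_0+s_v]$ and $J_w(x_0)=[z_0-s_w,z_0]$. Once the two paths meet, they coincide.

We claim that the order never reverses. Suppose that $t_r$ is above $t_{r'}$ just before a breakpoint $\xi$. Suppose that just after $\xi$ the respective triangles are $t_{\hat r}$ and $t_{\hat r'}$, with $t_{\hat r}$ below $t_{\hat r'}$. Each new triangle is either the old one or its $x$-parent. So at $\xi$ we have $J_r\subseteq J_{\hat r}$ and $J_{r'}\subseteq J_{\hat r'}$, and hence
$$\max J_r\le\max J_{\hat r}\le\min J_{\hat r'}\le\min J_{r'}\le\max J_{r'}\le\min J_r .$$
Thus $J_r(\xi)$ and $J_{r'}(\xi)$ are the same single point. The distinct triangles $t_r,t_{r'}$ then have the same $x$-corner, which is impossible.

By (1), $M_x(v)-M_x(w)$ is the integral of a nonnegative function that is positive on the first interval. ∎

### 2.4 Proof of Proposition 4

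For an inner vertex $v$, let $\nu(v)$ be the number of inner vertices on its $y$-path whose $y$-corner is a triple point. For small $\varepsilon>0$ put $\varphi(z)=z-\varepsilon z^2/2$ and
$$
\begin{aligned}
a'_v&=a_v+\varepsilon M_x(v), & c'_v&=\varphi(c_v),\\
b'_v&=b_v+\varepsilon M_y(v)+\varepsilon^2\nu(v),\qquad & s'_v&=s_v-\varepsilon\mu_v .
\end{aligned}
$$
Define $Q_v=(a'_v,b'_v,c'_v)+[0,s'_v]^3$, and set $a'_X=b'_Y=c'_Z=0$. The definitions give three exact identities:

- **(X)** $a'_v+s'_v=a'_r$, where $r$ is the $x$-parent of $v$.
- **(Y)** $b'_v+s'_v$ equals $b'_r$ if the $y$-corner of $t_v$ is regular, and $b'_r+\varepsilon^2$ otherwise, where $r$ is the $y$-parent of $v$.
- **(Z)** $c'_v+s'_v=\varphi(c_v+s_v)$.

We verify each requirement for all sufficiently small $\varepsilon$.

**Walls.** If $v$ is adjacent to $X$, then $X$ is its $x$-parent, so $a'_v+s'_v=0$. Otherwise $a_v+s_v<0$, and this inequality persists. The same applies to $Y$ and $Z$. So the cubes lie in $O$ and have the right contacts with the walls.

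**Non-edges.** Suppose that the cubes of $u$ and $v$ meet when $\varepsilon=0$. Then both contain the coordinatewise maximum $m$ of their base points. One base point, say that of $u$, agrees with $m$ in two coordinates. The coordinate sum of $m$ is therefore at most $a_u+b_u+c_u+s_u=-1$, so $t_u$ meets $t_v$. Thus cubes of non-adjacent vertices are disjoint at $\varepsilon=0$, and they remain disjoint for small $\varepsilon$.

**Regular corners.** Suppose that the $x$-corner of $t_u$ lies inside the $x$-side of an inner triangle $t_v$. Then $b_v<b_u<b_v+s_v$ and $c_v<c_u<c_v+s_v$. So the $y$-ranges of $Q_u$ and $Q_v$ overlap in positive length, and so do their $z$-ranges. By (X), their $x$-ranges meet in one point. The contact is therefore proper. Regular $y$- and $z$-corners are handled in the same way by (Y) and (Z).

**Triple points.** At a triple point $(u,v,w)$, Lemma 6 and the three identities give
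$$
\begin{gathered}
a'_w<a'_v=a'_u+s'_u,\\
b'_w<b'_u<b'_u+\varepsilon^2=b'_v+s'_v,\\
c'_w+s'_w=c'_u=c'_v .
\end{gathered}\tag{2}
$$
The coordinate ranges of the three cubes intersect as follows. An entry "positive" means that the two ranges have the same lower endpoint at $\varepsilon=0$, and so overlap in positive length.

| pair | $x$ | $y$ | $z$ |
|---|---|---|---|
| $u,v$ | one point | $[b'_u,\ b'_u+\varepsilon^2]$ | positive |
| $u,w$ | $[a'_w,\ a'_v]$ | positive | one point |
| $v,w$ | positive | $[b'_w,\ b'_u+\varepsilon^2]$ | one point |

All three contacts are proper. By Lemma 5, we have a corner representation.

**Niches.** If the triangles of an inner face share a point, it is a triple point $(u,v,w)$. Take $q=(a'_v,\ b'_u+\varepsilon^2,\ c'_u)$ and $K=q+[0,\infty)^3$. By (2), near $q$ the walls of $K$ lie in the upper $x$-face of $Q_u$, the upper $y$-face of $Q_v$ and the upper $z$-face of $Q_w$. The point $q$ is interior to $O$, since the triple point is. So (N1) holds.

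Now suppose that the triangles of the face have no common point. Let $m$ be the coordinatewise maximum of the three base points. If $m$ were the maximum of just two of them, it would lie in $\Pi$ and hence in all three triangles. So we can name the vertices $u,v,w$ such that $a_u$, $b_v$ and $c_w$ are the strict maxima of their coordinates. If $X$, $Y$ or $Z$ is on the face, it is $u$, $v$ or $w$, respectively.

Take $q=(a'_u,b'_v,c'_w)$ and $K=q+O\subseteq O$. If $u=X$, the $x$-wall of $K$ lies in $Q_X$. Otherwise
$$b'_u<b'_v\le b'_u+s'_u,\qquad c'_u<c'_w\le c'_u+s'_u .$$
The strict inequalities persist from $\varepsilon=0$, and the others hold because $Q_u$ meets $Q_v$ and $Q_w$. So near $q$ the $x$-wall of $K$ lies in the lower $x$-face of $Q_u$. The other two walls are symmetric, and (N1) holds.

In both cases, a fourth set containing $q$ would give a $K_4$ in $T$. A 4-connected planar graph contains no $K_4$, so (N2) holds. This proves Proposition 4 and Theorem 1. ∎

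## 3. Triangle-free graphs

We fill the faces of $G$ with extra vertices and show that a suitable choice of their aspect ratios excludes all degeneracies. We use Schramm's tiling theorem in its version with prescribed aspect ratios [12].

**Theorem B.** *Let $D$ be a triangulated disc bounded by a 4-cycle $o_0o_1o_2o_3$, and let $\alpha:V(D)\to(0,\infty)$. There is a tiling $(P_v)_{v\in V(D)}$ of a rectangle $R$ such that:*

- *each $P_v$ is a point or a rectangle of width-to-height ratio $\alpha(v)$;*
- *$P_u\cap P_v\neq\emptyset$ for every edge $uv$;*
- *$P_{o_0},\dots,P_{o_3}$ contain the four corners of $R$, in cyclic order.*

### 3.1 The triangulation

By adding vertices of degree one or two, we may assume that $G$ is connected and has at least three vertices. Each facial walk $v_1\dots v_k$ then has length $k\ge4$. Inside each face add:

- a cycle $u_1\dots u_k$, together with the edges $u_iv_i$;
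- for each $i$, a vertex $m_i$ adjacent to $v_i,v_{i+1},u_{i+1},u_i$;
- a hub adjacent to all the $u_i$.

The result triangulates the sphere and contains $G$ as an induced subgraph. Without the hubs and the vertices $m_i$, it is triangle-free. The neighbourhood of each hub and of each $m_i$ is an induced cycle. Hence every triangle is a face.

In the outer face of $G$, delete one edge at the hub, and take the resulting quadrilateral $o_0o_1o_2o_3$ as the outer face. Call this graph $D$. Call its vertices outside $G$ *free*.

Finally, obtain $T$ from $D$ by adding an outer cycle $r_0r_1r_2r_3$, with $r_j$ adjacent to $o_j$ and $o_{j+1}$. Then:

> **(∗)** Every triangle of $T$ is an inner face. If it contains two vertices of $G$, its third vertex is some $m_i$, which has degree four.

Consider a tiling from Theorem B. Let $P_{r_j}$ be the side of $R$ between the corners assigned to $o_j$ and $o_{j+1}$. Then adjacent vertices of $T$ have intersecting sets.

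A *tile* is a set $P_v$ with non-empty interior. A *piece* is a tile or a side of $R$. A point that is a corner of four tiles is a *cross*. Every other corner of a tile is a *junction*, where exactly three pieces meet.

**Lemma 7.** *Pieces that share a segment of positive length are adjacent in $T$. Consequently, the three pieces at a junction form a face of $T$.*

*Proof.* Pairwise intersecting boxes, including degenerate ones, have a common point. Map the barycentre of each vertex, edge and inner face of $T$ to a point common to the sets of its vertices. Extend this linearly to a map $\Phi$ on the barycentric subdivision. Let $C_v$ be the union of the small triangles at $v$. Then $\Phi(C_v)\subseteq P_v$, and $\Phi$ maps the outer cycle once around $\partial R$.

Let $P_u$ be a tile, and let $q$ be an interior point of it that lies in no other $P_v$. For $v\ne u$, the loop $\Phi(\partial C_v)$ lies in a convex set missing $q$. Winding numbers add, so $\Phi(\partial C_u)$ has winding number $\pm1$ about $q$. Its winding number about points outside $P_u$ is zero. The loop therefore covers $\partial P_u$.

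This loop lies in the union of the sets $P_w$ with $w$ adjacent to $u$. If $P_u$ shares a segment with a piece $P_v$, all but finitely many points of that segment lie in no third set. So $v$ is adjacent to $u$. The last assertion follows from (∗). ∎

**Lemma 8.** *A tiling without crosses is a proper contact representation of $D$. It respects the embedding up to reflection.*

*Proof.* Suppose that a face $uvw$ occurs as a junction and that $uv$ is an inner edge of $T$. Then $P_u\cap P_v$ is a segment. Its other endpoint is a junction with a different third piece, since the three pieces at a junction share only that point. So both faces at $uv$ occur as junctions. The inner faces of $T$ are connected through inner edges, so all of them occur.

Hence every vertex of $D$ has a tile, and every edge of $D$ is a proper contact. Non-adjacent tiles share no segment, by Lemma 7. They cannot meet in a single point either, since that point would be a cross. The junctions are exactly the inner faces of $T$, which gives the claim about the embedding. ∎

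### 3.2 Eliminating crosses

The *type* of a tiling records which sets are tiles, the order (with ties) of the $x$-coordinates of their vertical sides, and the corresponding order of the $y$-coordinates. There are finitely many types, say $\tau$.

Keep $\alpha$ fixed on $G$. Let there be $\ell$ free vertices, and let their ratios range over $\{1,\dots,L\}^\ell$, where $L>\ell\tau$. For each choice, fix a tiling from Theorem B, scaled so that $R$ has $y$-range $[0,1]$.

For a free vertex $h$, call a choice *$h$-isolated* if no choice differing from it only at $h$ has the same type. At most $\tau L^{\ell-1}$ choices are $h$-isolated. Since $\ell\tau L^{\ell-1}<L^\ell$, some choice $\alpha$ is not $h$-isolated for any $h$. We show that its tiling has no cross. Theorem 2 then follows from Lemma 8, by deleting the added vertices and reflecting if necessary.

Suppose that there is a cross. Cut the maximal horizontal segments of the tiling at all crosses, and call the resulting parts *bars*. The bars other than the top and bottom of $R$ are *inner*. Choose a maximal horizontal segment that contains a cross. Let $\sigma$ be its leftmost bar and $\sigma'$ the next one.

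**Some free tile has a horizontal side on $\sigma$.** The left end of $\sigma$ is a junction. Two tiles have corners there, one above $\sigma$ and one below it. Suppose that both belong to $G$. By Lemma 7 and (∗), the third piece is the tile of a vertex of degree four. But this tile shares segments with two pieces on its right side and with at least one on each other side, contradicting Lemma 7. So one of the two tiles belongs to a free vertex $h$.

By the choice of $\alpha$, there is $\tilde\alpha\ne\alpha$, differing only at $h$, whose tiling has the same type. The bars of the two tilings correspond. Let $y$ and $\tilde y$ give their heights. Then $y(\sigma)=y(\sigma')$ and $\tilde y(\sigma)=\tilde y(\sigma')$.

**The network.** Following Brooks, Smith, Stone and Tutte [3], regard the bars as nodes and each tile $v$ as an edge of conductance $\alpha(v)$. For a function $f$ on the bars, let $\nabla f(v)$ be its value at the top of tile $v$ minus its value at the bottom. Put
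$$\mathcal E(f,g)=\sum_{\text{tiles }v}\alpha(v)\,\nabla f(v)\,\nabla g(v),$$
and define $\tilde{\mathcal E}$ in the same way using $\tilde\alpha$.

Let $V_0$ be the space of functions that vanish on the top and bottom of $R$. The width of tile $v$ is $\alpha(v)\nabla y(v)$. The tiles directly above an inner bar have the same total width as those directly below it. Hence
$$\mathcal E(f,y)=0=\tilde{\mathcal E}(f,\tilde y)\qquad\text{for all } f\in V_0. \tag{3}$$

The form $\mathcal E$ is positive definite on $V_0$. So there is $g\in V_0$ with
$$\mathcal E(g,f)=f(\sigma)-f(\sigma')\qquad\text{for all } f\in V_0. \tag{4}$$
Taking $f=\tilde y-y$ and using (3) gives $\mathcal E(g,\tilde y)=0$. Therefore
$$0=\mathcal E(g,\tilde y)-\tilde{\mathcal E}(g,\tilde y)=\bigl(\alpha(h)-\tilde\alpha(h)\bigr)\,\nabla g(h)\,\nabla\tilde y(h),$$
and so $\nabla g(h)=0$.

**The maximum principle.** Identify the top and bottom of $R$ into one node. By (4), the potential $g$ has net outflow $1$ at $\sigma$, $-1$ at $\sigma'$, and $0$ at every other inner bar. Outflows sum to zero, so the outflow is also $0$ at the identified node.

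The network stays connected when $\sigma$ is deleted. From any other bar at least as high as $\sigma$ one can walk up to the top, and from any lower bar one can walk down to the bottom.

At a maximum of $g$ the outflow is nonnegative, and it is zero only if all neighbours are also maxima. A maximum at a node other than $\sigma$ would therefore spread to $\sigma'$, where the outflow is negative. So $\sigma$ is the unique maximum. Since tile $h$ joins $\sigma$ to another node, $\nabla g(h)\neq0$. This contradiction proves Theorem 2. ∎

## 4. NP-completeness

For membership in NP, guess the order (with ties) of the coordinates of all sides of the squares. This order determines all contacts. Its realizability by squares is a homogeneous system of linear equations and strict inequalities, which can be tested in polynomial time.

For hardness, we encode numbers as aspect ratios of holes enclosed by 4-cycles. Nathenson [11] showed that such a ratio can be confined to a short interval. We need to make the feasible set disconnected, and to control it with exponential precision.

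### 4.1 Gadgets and spectra

A *gadget* is a graph with a distinguished induced 4-cycle $W,N,E,S$, its *frame*. The remaining vertices form its *interior*, which must be connected and contain a neighbour of each frame vertex.

A *packing* of a gadget is a proper square representation of its interior inside a rectangle. A square must meet the left, top, right or bottom side exactly when its vertex is adjacent to $W$, $N$, $E$ or $S$, respectively. The *spectrum* $\Sigma(A)$ of a gadget $A$ is the set of width-to-height ratios of these rectangles.

The gadget with one interior vertex has spectrum $\{1\}$. We use three operations.

- $A^{\mathsf T}$ exchanges the names $W\leftrightarrow S$ and $N\leftrightarrow E$. Its spectrum is $\{1/x:x\in\Sigma(A)\}$.
- $A+1$ makes $E$ an interior vertex and adds a new $E$, adjacent to it and to $N,S$. Its spectrum is $\Sigma(A)+1$.
- $A\oplus B$ identifies the two vertices $N$, and the two vertices $S$. It also merges $E$ of $A$ and $W$ of $B$ into an interior vertex, the *joint*. Its spectrum is the sumset $\Sigma(A)+1+\Sigma(B)$.

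To see the last formula, note that the square of the joint spans the full height of the rectangle. The interior of $A$ is connected and meets the left side, so it lies to the left of the joint. Likewise, the interior of $B$ lies to its right. The argument for $A+1$ is the same.

By Euclid's algorithm, every positive rational $x$ has a gadget with spectrum $\{x\}$. That gadget can be large, so we also need approximation.

**Lemma 9.** *Given rationals $2\le\ell<r\le3$, one can construct in polynomial time a rational $\kappa\in(\ell,r)$ and a gadget $C_\kappa$ with spectrum $\{\kappa\}$.*

*Proof.* Let $f_j(x)=j/6+1/x$ for $j=10,\dots,15$. Each $f_j$ can be applied to a spectrum by transposing and then joining with a fixed gadget of spectrum $\{j/6-1\}$. On $[2,3]$, each $f_j$ is $\frac14$-Lipschitz. The images $f_j([2,3])=[\frac{j+2}6,\frac{j+3}6]$ have union $[2,3]$.

Pull the midpoint of $(\ell,r)$ back through $k$ of these maps, staying in $[2,3]$. Applying the resulting composition to $2$ gives a number within $4^{-k}$ of the midpoint. Take the least $k$ with $4^{-k}<(r-\ell)/2$. ∎

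### 4.2 A filter

The next gadget builds on the nested quadrilaterals of [5], in which four squares are forced to meet at a point. Here that obstruction arises only for an interval of input ratios.

Let $A$ be a gadget, or a bare frame with spectrum $(0,\infty)$. The gadget $F(A)$ has a frame $W,N,E,S$ and ten further vertices $a,b,c,d,p,t,q_1,\dots,q_4$. Its other edges are:

- the cycle $abcd$ with the chord $ac$, and the path $p\,t\,q_1q_2q_3q_4$;
- $ap$, $at$, $bt$, and $bq_1,\dots,bq_4$;
- $Wa$, $Wd$, $Sc$, $Sd$, $Eb$, $Ec$, $Eq_4$;
- $Np$, $Nt$, and $Nq_1,\dots,Nq_4$.

Finally, insert $A$ by identifying its frame, in order, with the 4-cycle $W,N,p,a$.

**Lemma 10.** *We have $\Sigma(F(A))=g_-\bigl(\Sigma(A)\cap(0,2)\bigr)\cup g_+\bigl(\Sigma(A)\cap(4,\infty)\bigr)$, where*
$$g_-(x)=\frac{17x+38}{18x+45},\qquad g_+(x)=\frac{22x+32}{23x+40}.$$

*Proof.* Consider a packing in $[0,2]\times[0,H]$. We use each vertex name also for its square and for its side length.

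The contacts with the sides of the rectangle force the following layout. The squares $d$ and $c$ occupy the lower left and lower right corners, with $c+d=2$. The square $a$ rests on $d$ against the left side, and $b$ rests on $c$ against the right side. The squares $p,t,q_1,\dots,q_4$ hang consecutively from the top side, ending in the upper right corner.

Since $t$ meets $b$, all the $q_i$ lie within the $x$-range of $b$. They therefore rest on $b$ and have a common size $q=H-b-c$. Since $t$ meets $a$, the square $p$ similarly rests on $a$, and $p=H-a-d$. There are two possibilities for the contact between $a$ and $c$.

*Case 1: the shared segment is horizontal.* Then $c=d=1$ and $a=1+\eta$ with $\eta>0$. The squares $a,b$ stand side by side, so $b=1-\eta$, and the top of $b$ is lower than the top of $a$. Since $t$ reaches down to $b$ and touches $a$, it lies directly to the right of $a$ and rests on $b$. Hence $t=q=b/5$.

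*Case 2: the shared segment is vertical.* Then $a=d=1-\eta$ and $c=1+\eta$ with $\eta>0$. Since $b$ meets $a$, we have $b\ge c$. If $b>c$, then $b$ rests on $a$. As $t$ reaches down to $a$, its $y$-range would then contain that of $b$. So $t\ge b>1$, and these two squares could not fit side by side. Hence $b=c$, and the top of $a$ is lower than the top of $b$. Now $t$ lies directly to the left of $b$ and rests on $a$. Hence $t=p$ and $q=b/4$.

In both cases the ten squares leave exactly one rectangular hole, of height $p$, in the upper left corner. It is bounded by the left side, the top side, $p$ and $a$. The dimensions are as follows.

| | Case 1 | Case 2 |
|---|---|---|
| $H$ | $(11-6\eta)/5$ | $9(1+\eta)/4$ |
| height of the hole | $(1-11\eta)/5$ | $(1+17\eta)/4$ |
| width of the hole | $(4+16\eta)/5$ | $(2-38\eta)/4$ |
| range of $\eta$ | $(0,1/11)$ | $(0,1/19)$ |
| range of the hole's ratio $x$ | $(4,\infty)$ | $(0,2)$ |
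| $\eta$ in terms of $x$ | $(x-4)/(11x+16)$ | $(2-x)/(17x+38)$ |
| $2/H$ | $g_+(x)$ | $g_-(x)$ |

The ranges of $\eta$ express that $p$ has positive size and avoids the left side. The interior of $A$ must form a packing in the hole, so $x\in\Sigma(A)$.

Conversely, for every $\eta$ in these ranges, the ten squares just described have exactly the required contacts, and all are proper. Any packing of $A$ with ratio $x$ can be placed in the hole. ∎

**Lemma 11.** *Given a gadget $A$ and rationals $0<r_1<r_2<r_3<r_4$, one can construct in polynomial time a gadget with spectrum $h\bigl(\Sigma(A)\cap(\theta_1,\theta_2)\bigr)$, where $\theta_1\in(r_1,r_2)$ and $\theta_2\in(r_3,r_4)$. Here $h:(0,\infty)\to(0,1)$ is an explicitly computed increasing fractional linear map with rational coefficients. It satisfies $h'\le1$ everywhere and $h'\ge10^{-6}$ on $(0,1]$.*

*Proof.* The gadget $(A+1)^{\mathsf T}\oplus C_\kappa$ has spectrum $m(\Sigma(A))$, where
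$$m(x)=1+\kappa+\frac1{1+x}\in(3,5).$$
We have $m(x)>4$ exactly when $x<\theta$, where $\theta=(\kappa-2)/(3-\kappa)$. By Lemma 9, we can place $\theta$ in any given open interval with positive rational endpoints.

Applying $F$ gives the spectrum $h_1(\Sigma(A)\cap(0,\theta))$, where $h_1=g_+\circ m$ is decreasing and takes values in $(0,1)$. On $(3,5)$ we have $g_+'(x)=144/(23x+40)^2\in(\frac1{200},1)$. So $|h_1'|\le1$ everywhere, and $|h_1'|\ge\frac1{800}$ on $(0,1]$.

Perform this construction with a threshold $\theta_2\in(r_3,r_4)$. Perform it again on the result, with a threshold $\theta'\in(h_1(r_2),h_1(r_1))$, obtaining a second map $h_2$. Take $\theta_1=h_1^{-1}(\theta')$ and $h=h_2\circ h_1$. ∎

### 4.3 The reduction

We reduce from Subset Sum, with integer weights $w_1,\dots,w_n$ and a positive integer target $K$. We may assume that all weights lie in $[M,3M/2]$ for a positive integer $M$. Indeed, given positive integers $u_1,\dots,u_k$ and a target $U\le\sum u_i$, put $M=2\sum u_i$. Use the weights $M+u_i$, together with $k$ further weights $M$, and the target $kM+U$. Any solution uses exactly $k$ weights, so the two instances are equivalent.

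Put $\varepsilon=10^{-11}/(nM)$. Call two sets *$\delta$-close* if each point of either is within $\delta$ of a point of the other.

**A binary choice.** Applying $F$ to the bare frame gives the spectrum $(\frac{38}{45},\frac89)\cup(\frac{10}{11},\frac{22}{23})$. Apply Lemma 11 to this gadget with
$$(r_1,r_2,r_3,r_4)=\left(\tfrac89-\varepsilon,\ \tfrac89,\ \tfrac{10}{11},\ \tfrac{10}{11}+\varepsilon\right).$$
The result is a gadget $B$ whose spectrum is $\varepsilon$-close to $\{z_1,z_2\}$, where $z_1=h(\frac89)$ and $z_2=h(\frac{10}{11})$. These are known rationals in $(0,1)$, and $z_2-z_1>10^{-8}$.

**Weights.** The gadget $(B\oplus C_\kappa)^{\mathsf T}$ applies the 1-Lipschitz map $x\mapsto1/(x+1+\kappa)$ to $\Sigma(B)$. The images of $z_1$ and $z_2$ differ by
$$\gamma(\kappa)=\frac{z_2-z_1}{(z_1+1+\kappa)(z_2+1+\kappa)}.$$
On $[2,3]$ the function $\gamma$ is decreasing and 1-Lipschitz, and $\gamma(2)/\gamma(3)>(5/4)^2>3/2$.

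Put $\lambda=\gamma(3)/M$, so that $\lambda>4\cdot10^{-10}/M$. Each number $\lambda w_i$ lies in $[\gamma(3),\gamma(2)]$. By bisection and Lemma 9, we find $C_{\kappa_i}$ with $|\gamma(\kappa_i)-\lambda w_i|\le\varepsilon$. The spectrum of $B_i=(B\oplus C_{\kappa_i})^{\mathsf T}$ is then $2\varepsilon$-close to $\{\beta_i,\beta_i+\lambda w_i\}$, where $\beta_i=1/(z_2+1+\kappa_i)$.

**Summing and testing.** Let $\beta=n-1+\sum_i\beta_i$. The spectrum of $B_1\oplus\dots\oplus B_n$ is $2n\varepsilon$-close to
$$\Bigl\{\beta+\lambda\sum_{i\in I}w_i:\ I\subseteq\{1,\dots,n\}\Bigr\},$$
and $2n\varepsilon<\lambda/4$. Apply Lemma 11 with the four numbers $\beta+\lambda(K\pm\frac12)$ and $\beta+\lambda(K\pm\frac14)$. Since subset sums are integers, the resulting gadget $A$ satisfies
$$\Sigma(A)\neq\emptyset\iff\text{some subset of the weights sums to }K .$$
The construction has a constant number of stages, each taking polynomial time in the bit lengths of its inputs. So it runs in polynomial time.

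**From packings to graphs.** The output is the graph $G=A\oplus A$, including its frame. We claim that $G$ has a proper square representation exactly when $\Sigma(A)\ne\emptyset$.

If $\Sigma(A)\neq\emptyset$, take a packing of $A\oplus A$ in a rectangle $[0,w]\times[0,H]$. For $L>\max(w,H)$, represent $W,N,E,S$ by
$$[-L,0]\times[0,L],\quad[0,L]\times[H,H+L],\quad[w,w+L]\times[H-L,H],\quad[w-L,w]\times[-L,0].$$
This gives a proper representation of $G$.

Conversely, suppose that $G$ has a proper representation. The four squares of an induced 4-cycle form an annulus, whose inner boundary consists of one arc from each square. A convex corner of the enclosed polygon can occur only where two of these arcs meet. A rectilinear polygon has four more convex corners than reflex corners. So the enclosed polygon is a rectangle with one side on each square, as also observed in [5].

Draw $G$ in the plane by joining the centre of each square to the midpoints of its contacts. Let $J$ be the joint of $A\oplus A$. The vertices $N,S$ and $W,J,E$ span a $K_{2,3}$. The interior of the first copy of $A$ is connected and has neighbours $W$ and $J$, so it lies in the face of this $K_{2,3}$ bounded by $WNJS$. The interior of the second copy lies in the face bounded by $JNES$.

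At least one of these two faces is bounded. The interior squares of that copy then lie in the rectangle enclosed by its four frame squares. After a rotation or reflection they form a packing of $A$, so $\Sigma(A)\neq\emptyset$.

Finally, every gadget we constructed has a packing by rectangles in place of squares. This follows by induction, because such a packing can be stretched to fit any rectangular hole. Hence $G$ always has a proper contact representation by rectangles, and in particular it is planar. This proves Theorem 3. ∎

## References

1. M. J. Alam, M. Kaufmann, S. G. Kobourov. On contact graphs with cubes and proportional boxes. arXiv:1510.02484, 2015.
2. D. Bremner, W. Evans, F. Frati, L. Heyer, S. Kobourov, W. Lenhart, G. Liotta, D. Rappaport, S. Whitesides. On representing graphs by touching cuboids. *Graph Drawing*, 2012.
3. R. L. Brooks, C. A. B. Smith, A. H. Stone, W. T. Tutte. The dissection of rectangles into squares. *Duke Math. J.* 7 (1940), 312–340.
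4. S. Chaplick, S. Kobourov, T. Ueckerdt. Equilateral L-contact graphs. *WG*, 2013. arXiv:1303.1279.
5. G. Da Lozzo, W. E. Devanny, D. Eppstein, T. Johnson. Square-contact representations of partial 2-trees and triconnected simply-nested graphs. *ISAAC*, 2017. arXiv:1710.00426.
6. S. Felsner, M. C. Francis. Contact representations of planar graphs with cubes. *Symposium on Computational Geometry*, 2011.
7. H. de Fraysseix, P. Ossona de Mendez, P. Rosenstiehl. On triangle contact graphs. *Combin. Probab. Comput.* 3 (1994).
8. D. Gonçalves, B. Lévêque, A. Pinlou. Triangle contact representations and duality. *Discrete Comput. Geom.* 48 (2012).
9. D. Gonçalves, B. Lévêque, A. Pinlou. Homothetic triangle representations of planar graphs. arXiv:1908.11749, 2019.
10. J. Klawitter, M. Nöllenburg, T. Ueckerdt. Combinatorial properties of triangle-free rectangle arrangements and the squarability problem. *Graph Drawing*, 2015. arXiv:1509.00835.
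11. A. Nathenson. Axis-aligned square contact representations. arXiv:2103.08719, 2021.
12. O. Schramm. Square tilings with prescribed combinatorics. *Israel J. Math.* 84 (1993).
13. C. Thomassen. Interval representations of planar graphs. *J. Combin. Theory Ser. B* 40 (1986).
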